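# Near-Tight Bounds for the Excluded Grid Theorem in Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In graphs that exclude a fixed minor $H$, treewidth is linear in the side of the largest grid minor. We determine the coefficient of this linear bound up to a polylogarithmic factor. If $H$ is non-planar, with $t$ vertices and orientable genus $\gamma$, then every $H$-minor-free graph of treewidth at least $\sqrt{\gamma}\,g\cdot\mathrm{polylog}\,t+\mathrm{poly}(t)$ contains the $(g\times g)$-grid as a minor, and the factor $\sqrt\gamma$ is necessary. For $K_t$-minor-free graphs this lowers the best known coefficient from $O(t^2)$ to $t\,\mathrm{polylog}\,t$, against a lower bound of $\Omega(t)$. We also show that in $K_t$-minor-free graphs, treewidth $n\cdot t^{o(1)}+\mathrm{poly}(t)$ forces every $n$-vertex planar graph as a minor.

## 1 Introduction

The treewidth $\mathrm{tw}(G)$ of a graph $G$ measures how well $G$ can be decomposed along small separators. The $(g\times g)$-grid has treewidth $g$, and treewidth does not grow when we pass to a *minor*, that is, when we delete vertices or edges, or contract edges. Robertson and Seymour proved that grids are the only obstruction to small treewidth.

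**Theorem 1.1** [RS86]. *For every $g$ there is a number $f(g)$ such that all graphs of treewidth at least $f(g)$ have a $(g\times g)$-grid minor.*

The first polynomial bound on $f$ is due to Chekuri and Chuzhoy [CC16]. Up to logarithmic factors, the exponent was lowered to $19$ by Chuzhoy [Chu16], to $9$ by Chuzhoy and Tan [CT21], and recently to $6$ by Hajiaghayi [Haj26]. Robertson, Seymour and Thomas [RST94] proved that $f(g)=\Omega(g^2\log g)$ and suggested that this is the right order.

Many algorithmic applications, bidimensionality in particular, need a bound that is *linear* in $g$. Such a bound holds in planar graphs [RST94], and in graphs on a surface, with a coefficient proportional to the genus [DFHT05]. Demaine and Hajiaghayi [DH08] proved one for the graphs excluding any fixed $t$-vertex minor $H$, without an explicit coefficient. Kawarabayashi and Kobayashi [KK20] obtained the coefficient $2^{O(t\log t)}$.

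The best current bound is due to Gorsky, Stamoulis, Thilikos and Wiederrecht [GSTW25], who build on the polynomial structure theorem of [GSW25]. Apart from an additive term $\mathrm{poly}(t)$, their coefficient is linear in the genus of $H$, and so it is $O(t^2)$ for $H=K_t$.

In this paper we show that the true coefficient is, up to logarithms, the square root of the genus.

**Theorem 1.2.** *There is a constant $c$ such that the following holds for every non-planar graph $H$ with $t$ vertices and orientable genus $\gamma$. Every $H$-minor-free graph of treewidth at least*
$$c\sqrt\gamma\,(\log t)^c\cdot g+t^c$$
*contains the $(g\times g)$-grid as a minor. Conversely, for all large $g$, some $H$-minor-free graph of treewidth $\Omega(\sqrt\gamma\,g)$ has no such minor.*

For example, suppose that a minor-monotone parameter is $\Omega(g^2)$ on the $(g\times g)$-grid and is at most $k$ on a $K_t$-minor-free graph $G$. Then $\mathrm{tw}(G)\le t\sqrt k\,\mathrm{polylog}\,t+\mathrm{poly}(t)$.

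An arbitrary $n$-vertex planar graph is usually found by first finding a grid of side $\Theta(n)$. By Theorem 1.2, this route costs a factor $\Omega(t)$ in $K_t$-minor-free graphs. Our second result avoids almost all of this cost.

**Theorem 1.3.** *There is a constant $c$ such that, for $t\ge5$, every $K_t$-minor-free graph of treewidth at least $n\cdot2^{c\sqrt{\log t\log\log t}}+t^c$ contains every $n$-vertex planar graph as a minor.*

Thus the essentially optimal bound $n^{1+o(1)}$ holds in all graphs that have no clique minor of order $n^{1/c}$.

These results have two limitations. Because of the additive term, they do not improve $f(g)$ in general graphs, and we do not settle the conjecture of [RST94]. We also give only existence proofs, and do not optimize $c$.

We now outline the proof. Its central object is the *thickening* $K^{(w)}$ of an embedded graph $K$, in which every vertex becomes a $(w\times w)$-grid and every edge becomes $w$ parallel edges. Suppose that $G$ has treewidth $b$ and genus $\gamma$. We cut the surface into $O(\gamma)$ well-linked discs and annuli, chosen to minimize a convex potential. This yields a minor $K^{(w)}$ of $G$ in which, ignoring logarithms, $w\ge b/\gamma$ and $w\cdot\mathrm{tw}(K)\ge b$.

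In a thickening, several paths can share a vertex or an edge of $K$, provided that they do not cross. Consequently *any connected* subgraph of $K$ of large genus can route a few paths in an arbitrary pattern. We use this to find in $K$, with polylogarithmic sharing, a grid of side about $\sqrt{\mathrm{tw}(K)}$. Its thickening is a grid of side about $w\sqrt{\mathrm{tw}(K)}\ge b/\sqrt\gamma$.

Several ideas come from earlier work. Assembling a grid from separately embedded sub-grids follows [Chu16, Section 6]. Routing through contracted clusters follows [RZ10, And10], and the use of an extremal clustering follows [Chu12, CC16]. The small clique minors that we find in expanders are in the spirit of [PRS94].

**Organization.** Section 2 contains the preliminaries. Section 3 states the two main ingredients and derives Theorem 1.2 from them. They are proved in Sections 4 and 5. Section 6 proves Theorem 1.3.

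## 2 Preliminaries

We write $\mathrm{gm}(G)$ for the side of the largest grid minor of $G$. A *cluster* is a vertex set that induces a connected subgraph. For a vertex set $C$, $d(C)$ is the number of edges leaving $C$. All hidden constants are absolute.

### 2.1 Well-Linkedness

A vertex set $T$ is *$\alpha$-well-linked* if every bipartition $(A,B)$ of the vertices is crossed by at least $\alpha\min\{|A\cap T|,|B\cap T|\}$ edges. A cluster $C$ has the *$\alpha$-bandwidth property* if its vertices with a neighbor outside $C$ are $\alpha$-well-linked in $G[C]$.

We use the following standard facts about subcubic graphs with $\nu$ vertices (see [Chu16, CC16]).

- A graph of treewidth $k$ has a $1$-well-linked set of size $\Omega(k)$. An $\alpha$-well-linked set $T$ forces treewidth $\Omega(\alpha|T|)-1$.
- Every vertex set $U$ can be partitioned into clusters $C$ that have the $\Omega(1/\log\nu)$-bandwidth property and satisfy $\sum d(C)\le 2d(U)$.

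**Lemma 2.1** [Chu16, Lemma 7.2]. *Let $0<\alpha,\alpha'<1$, and let $J$ be edge-minimal subject to $T$ being $\alpha$-well-linked. If $U\subseteq V(J)\setminus T$ is $\alpha'$-well-linked in $J$, then there are $\lfloor\alpha'|U|/3\rfloor$ edge-disjoint paths from $T$ to $U$.*

The next lemma is obtained from three consecutive clusters of a perfect Path-of-Sets System.

**Lemma 2.2** [Chu16, Corollary 3.2]. *After subdividing edges, a subcubic graph of sufficiently large treewidth $k$ contains disjoint connected subgraphs $J_1,J_2$ with the following properties. Each $J_i$ has a $1$-well-linked set $T_i$ of $\kappa=\Omega(k)$ vertices of degree one in $J_i$. Any two equal-sized subsets of $T_1$ and $T_2$ are joined by disjoint paths that are internally disjoint from $J_1\cup J_2$.*

### 2.2 Embedded Graphs and Meshes

An *embedded graph* $K$ comes with a surface with boundary $S(K)$, made of a disc for each vertex and a band for each edge. Subgraphs inherit this structure.

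The *genus* $\mathrm{eg}(K)$ is the Euler genus of the surface obtained by capping the boundary of $S(K)$. It equals the $\mathbb Z_2$-rank of the intersection form on the cycle space of $K$. The genera of disjoint subgraphs therefore sum to at most $\mathrm{eg}(K)$. We call $K$ *flat* if $\mathrm{eg}(K)=0$. Flat graphs are planar, but a planar subgraph of an embedded graph need not be flat.

**Observation 2.3.**
1. *If $K$ is connected and $j\le \mathrm{eg}(K)$, then $K$ has a connected spanning subgraph whose cycle rank equals its genus and is $j$ or $j+1$. The surface of this subgraph has one boundary component.*
2. *If $K$ is subcubic, then it has a connected orientable subgraph of treewidth $\Omega(\mathrm{tw}(K))$.*

**Proof.** For (1), write the intersection form in a basis of fundamental cycles. A nonsingular principal submatrix can be enlarged by one or two indices until it reaches the full rank. Euler's formula gives the number of boundary components.

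For (2), orient the vertex discs so that as few bands as possible are twisted. Then at most half of the edges of any cut are twisted. Deleting the twisted edges loses at most a factor $2$ in well-linkedness. ∎

**Theorem 2.4** [MSTW16]. *Let $\mathcal A$ and $\mathcal B$ be two families of arcs in a compact surface, with endpoints on its boundary, and suppose that the arcs within each family are disjoint. Then some homeomorphism fixing the boundary maps $\mathcal B$ to a family that crosses $\mathcal A$ at most $O((|\mathcal A|+|\mathcal B|)^4)$ times.*

A *mesh of side $m$* consists of $m$ disjoint paths called rows and $m$ disjoint paths called columns. Every row meets every column in a path, and these intersections occur in the same order as in a grid. We use two known facts.

- Let $I_1,\dots,I_4$ be consecutive intervals on a face of a plane graph. If there are $m$ disjoint $I_1$–$I_3$ paths and $m$ disjoint $I_2$–$I_4$ paths, then their union contains such paths that form a mesh [RS84, RST94].
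- Every embedded graph satisfies $\mathrm{tw}(K)=O((\mathrm{eg}(K)+1)\,\mathrm{gm}(K))$ [RST94, DFHT05].

### 2.3 Thickenings and Drawings

Let $K$ be an embedded graph of maximum degree at most $4$. Its *thickening* $K^{(w)}$ is defined as follows. Replace every vertex by a $(w\times w)$-grid, called a *block*, and assign the edges at this vertex to distinct sides of the block, respecting their cyclic order. Replace every edge by $w$ parallel edges in its band, which match the two assigned sides.

Then $K^{(w)}$ has maximum degree at most $4$ and the same genus as $K$. With the natural assignment of sides, $(K^{(w)})^{(w')}=K^{(ww')}$.

**Observation 2.5.** $\mathrm{tw}(K^{(w)})=\Omega(w\cdot\mathrm{tw}(K))$.

**Proof.** Let $X$ be a set of fewer than $w\cdot \mathrm{tw}(K)/3$ vertices. Call a block bad if it contains at least $w/3$ vertices of $X$. In a block that is not bad, the rows and columns avoiding $X$ form a connected set, and these sets are adjacent for any two adjacent such blocks. Fewer than $\mathrm{tw}(K)$ blocks are bad, so some element of a maximum-order bramble of $K$ lifts to a connected set avoiding $X$. All these lifts, over all $X$, touch each other. They form a bramble of order at least $w\cdot\mathrm{tw}(K)/3$. ∎

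A *drawing of a simple graph $P$ in $K$* is an embedding of $P$ in $S(K)$ whose vertices lie in the vertex discs. It makes $P$ an embedded graph. Its *load* is at most $\lambda$ if every disc contains at most $\lambda$ vertices of $P$ and every band is traversed at most $\lambda$ times.

**Lemma 2.6.** *There is a constant $c_0$ such that the following holds. If $P$ has a drawing of load $\lambda$ in $K$ and $w\ge c_0\lambda$, then $K^{(w)}$ has a subgraph of genus $\mathrm{eg}(P)$ that contracts to $P$.*

**Proof.** In each band, assign the strands of $P$ to parallel edges, in order. Each vertex disc then contains a plane graph of size $O(\lambda)$, with prescribed points on its boundary. Join these points to an extra vertex, and take a visibility representation with that vertex on top [TT86]. This realizes the plane graph, with its embedding, in a grid of side $O(\lambda)$, with the prescribed points on the top row in their given order. A margin of width $O(\lambda)$ suffices to join them to their assigned edges without crossings. ∎

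### 2.4 Near-Embeddings

A graph is *$(\Gamma,p,a)$-near-embedded* if it is the union of a graph $G_0$ drawn in a surface of Euler genus at most $\Gamma$ and at most $p$ *vortices*. Each vortex meets $G_0$ in vertices $x_1,\dots,x_r$, which lie in this order on the boundary of its own empty disc. It has a path-decomposition with $r$ bags of size at most $a$, whose $i$th bag contains $x_i$.

**Theorem 2.7** [GSTW25, Section 4]. *Let $H$ be a non-planar graph with $t$ vertices. Every $H$-minor-free graph $G$ has a tree-decomposition in which every torso has the following property. After deleting $t^{O(1)}$ vertices, it is a minor of $G$, and it is near-embedded in a surface in which $H$ does not embed, with at most $t^2$ vortices and with bags of size $t^{O(1)}$.*

If $H$ has orientable genus $\gamma$, then these surfaces have Euler genus at most $2\gamma\le t^2$.

## 3 Proof of the Main Theorem

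The proof rests on the following two theorems.

**Theorem 3.1.** *There is a constant $c_1$ such that the following holds. Let $G$ be $(\Gamma,p,a)$-near-embedded, with $a\ge1$, let $N=\Gamma+p+3$, and suppose that $\mathrm{tw}(G)\ge b\ge(aN)^{c_1}$. Then, for some $\Lambda=\mathrm{polylog}\,N$, either $\mathrm{gm}(G)\ge b/\Lambda$, or $G$ has a minor $K^{(w)}$ such that:*

- *$K$ is a connected orientable subcubic embedded graph with $N^{O(1)}$ vertices and genus at most $\Gamma$;*
- *$w$ is a power of $2$, with $w\ge b/(N\Lambda)$ and $w\cdot\mathrm{tw}(K)\ge b/\Lambda$.*

**Theorem 3.2.** *Let $K$ be an orientable subcubic embedded graph with $\nu$ vertices and treewidth $k$. Then some graph of treewidth at least $\sqrt k/\mathrm{polylog}\,\nu$ has a flat drawing of load $\mathrm{polylog}\,\nu$ in $K$.*

**Proof of Theorem 1.2.** Let $G$ be $H$-minor-free, with treewidth $b\ge t^c$. Some torso in Theorem 2.7 has treewidth at least $b$, so $G$ has a near-embedded minor of treewidth at least $b/2$.

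Apply Theorem 3.1 to this minor. If it returns a grid, we are done. Otherwise, by Observation 2.5, $G$ has a minor of genus at most $2\gamma$ and treewidth $b/\mathrm{polylog}\,t$, with no vortices.

Apply Theorem 3.1 again, now with $N=2\gamma+3$. Unless it returns a grid, we obtain a minor $K^{(w)}$ with
$$w\ge \frac b{\gamma\,\mathrm{polylog}\,t},\qquad w\cdot\mathrm{tw}(K)\ge \frac b{\mathrm{polylog}\,t}.$$
By Theorem 3.2 and Lemma 2.6, there is a power of two $\lambda\le\mathrm{polylog}\,t$ such that $K^{(\lambda)}$ has a flat subgraph $P$ of treewidth $\sqrt{\mathrm{tw}(K)}/\mathrm{polylog}\,t$. Then $P^{(w/\lambda)}$ is a planar subgraph of $K^{(w)}$. By Observation 2.5, its treewidth is at least
$$\frac{w\sqrt{\mathrm{tw}(K)}}{\mathrm{polylog}\,t}\ \ge\ \frac b{\sqrt\gamma\,\mathrm{polylog}\,t}.$$
Being planar, it has a grid minor of proportional side.

For the converse, planar grids suffice when $\gamma$ is bounded. Otherwise let $K$ be a cubic expander with $2\gamma$ vertices, with any orientable embedding. Its surface has fewer than $\gamma$ handles, so $K^{(w)}$ is $H$-minor-free. This graph has treewidth $\Omega(\gamma w)$. It has only $2\gamma w^2$ vertices, so it has no grid minor of side greater than $w\sqrt{2\gamma}$. ∎

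## 4 Constructing a Thickening

The goal of this section is to prove Theorem 3.1. We may assume that $G$ is connected and that $p\ge1$, adding a one-vertex vortex if necessary. We set
$$\rho=\frac b{c_2N},\qquad \delta=\frac1{200\ln(c_2N)},\qquad\alpha=\frac\delta{20},$$
where $c_2$ is a large constant. The constants hidden below do not depend on $c_2$.

### Step 1: Dissecting the Surface

Place a new vertex $h_i$ in the disc of the $i$th vortex, and join it to the vertices on the boundary of that disc. Together with $G_0$, this gives a connected embedded graph $G^+$. Let $\Sigma$ be the closed surface in which it is cellularly embedded. Its Euler genus is at most $\Gamma$.

The *radial graph* has a node for every vertex and every face of $G^+$, and an edge for every corner. It divides $\Sigma$ into quadrilaterals, each containing one edge of $G^+$. For every $i$, *mark* one radial edge at $h_i$, together with its two ends.

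A *dissection* is a subgraph $Y$ of the radial graph that contains the marked edges, such that every component of $\Sigma\setminus Y$ is an open disc or an open annulus. These components are the *cells*. The radial graph itself is a dissection. Let $|F|$ be the length of the boundary of a cell $F$, counted with multiplicity. Define
$$\psi(x)=1+\delta\ln(1+x/\rho),\qquad\varphi(x)=x\,\psi(x).$$
We choose $Y$ to minimize $\sum_F\varphi(|F|)$. We may assume that every unmarked node of $Y$ has degree at least $2$.

Cut a cell $F$ out of $\Sigma$, and close each of its one or two boundary circles with a *cap*. The edges of $G^+$ in $F$ form a connected plane graph $G_F$. Every occurrence of a vertex of $G^+$ on the boundary of $F$ becomes a separate vertex of $G_F$, called a *terminal*. There are $|F|/2$ terminals. All other vertices of $G_F$ are vertices of $G_0$ that belong to no other cell.

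**Claim 4.1.** *Let $|F|\ge\rho$. Partition the quadrilaterals of $F$ into two sets, separated by $\ell$ radial edges inside $F$, each containing at least $x$ of the $|F|$ boundary edges. Then $\ell\ge\delta x/(10\,\psi(|F|))$.*

**Proof.** Suppose not. Passing to a sparsest cut, we may assume that both sets are connected and that the smaller one has exactly $x$ boundary edges. The complement of either set in the capped sphere has at most two components, so both sets are discs or annuli. Hence we may add the $\ell$ edges to $Y$.

Write $D=|F|$. The new cells have lengths $x+\ell\le0.6D$ and $D-x+\ell\le D$. The potential changes by at most
$$2\ell\,\psi(D)-x\big(\psi(D)-\psi(0.6D)\big)\le2\ell\,\psi(D)-\delta x/5<0,$$
a contradiction. ∎

### Step 2: Bounding the Size and the Number of the Cells

Let $|F|\ge\rho$. Split the terminals of the longest boundary circle of $F$ into four nearly equal consecutive intervals $I_1,\dots,I_4$.

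By planar duality, a minimum vertex cut $X$ between two opposite intervals lies on a closed curve, which follows at most $2|X|$ radial edges inside $F$. By Claim 4.1 and Menger's theorem, each pair of opposite intervals is joined by $\Omega(\delta|F|/\psi(|F|))$ disjoint paths.

Shorten these paths so that they meet their own two intervals only at their ends. In each family, discard the two outermost paths and the at most two paths that touch the other circle. We obtain a mesh $M_F$ of side $\Omega(\delta|F|/\psi(|F|))$ whose rows and columns contain terminals only as endpoints.

The function $x/\psi(x)$ is increasing. So if some cell has $|F|>b/100$, then $\mathrm{gm}(G)=\Omega(\delta b)$ and we are done. From now on, all cells have $|F|\le b/100$. On $[0,b/50]$ we have $\psi\le1.01$ and $\varphi'\le1.02$. In particular, Claim 4.1 gives $\ell\ge\alpha x$.

Call a node of $Y$ a *junction* if it is marked or has degree at least $3$. The junctions divide $Y$ into *branches*. A cycle of $Y$ without junctions counts as one *circular* branch.

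**Claim 4.2.** *There are $O(N)$ cells and $O(N)$ branches.*

**Proof.** Consider an unmarked branch of length $\ell$ between distinct cells $F$ and $F'$, and suppose that $F$ is a disc or that the branch is circular. Deleting the branch leaves a dissection. By the choice of $Y$,
$$|F|\le\varphi(|F|)\le\varphi(|F'|+|F|-2\ell)-\varphi(|F'|).$$
The right side is at most $1.02\max\{0,|F|-2\ell\}$, and so
$$\ell<|F|/100.\tag{1}$$

Now suppose that a disc cell lies on both sides of an unmarked branch. Deleting that branch must create a Möbius band, since creating an annulus would lower the potential. At most $\Gamma$ disc cells are of this kind, and at most $2p$ cells are incident with a marked edge. By (1), every other disc cell is incident with at least $100$ branches, none of them circular.

Let $V$, $E$ and $D$ be the numbers of junctions, non-circular branches and disc cells. We have just shown that $D\le\Gamma+2p+E/50$. Counting degrees gives $V\le 2E/3+2p$. Annuli and circles have Euler characteristic $0$, so $V-E+D\ge2-\Gamma$. Together these inequalities give $E,D=O(N)$.

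By (1), no annulus is bounded by two circular branches that it shares with other cells. Every annulus is therefore incident with a non-circular branch, or with one of the at most $\Gamma$ one-sided circular branches. This bounds the number of annuli, and hence also the number of circular branches. ∎

### Step 3: Linking Neighboring Cells

A branch is *useful* if it has length at least $\rho$ and lies between two distinct cells. Divide the inner vertices of $G_0$ on each useful branch into *segments* of $\lceil B/\alpha\rceil$ consecutive vertices, ignoring a remainder. Here $B$ is a large constant. Since $b\ge(aN)^{c_1}$, the number of segments on each useful branch exceeds any constant that we need.

Let $F$ be incident with a useful branch. At most one cap lies inside $M_F$. So we can choose a sub-mesh of side $q=\Omega(\alpha|F|)$, surrounded by $q$ further concentric cycles of $M_F$, all lying in a disc inside $F$. Let $\Delta_F$ be the closed disc bounded by the perimeter of this sub-mesh. The *pegs* of $F$ are the $q$ vertices at which its columns leave $\Delta_F$ upward.

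We process the cells in any order. When $F$ is processed, a useful branch of $F$ is *old* if its other cell has already been processed, and *new* otherwise. For every old branch $\beta$, the other cell has chosen a set $U_\beta$ that contains one vertex of each segment of $\beta$.

**Lemma 4.3.** *The graph $G_F$ contains disjoint paths from terminals to pegs, meeting $\Delta_F$ only at their ends, such that:*

- *one path starts in every segment of every new branch;*
- *$\lfloor|U_\beta|/B\rfloor$ paths start in $U_\beta$, for every old branch $\beta$;*
- *every terminal that is an inner vertex of a path is an inner vertex of an old branch.*

**Proof.** This is a flow problem with unit vertex capacities, whose sources are the new segments and the sets $U_\beta$. For large $B$, the total supply is at most $q/2$. So it suffices to prove the following for every vertex set $X$ with $|X|<q/2$: the sources that $X$ separates completely from the pegs have total supply at most $|X|$.

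Delete $X$ and all terminals from $G_F$. Let $C$ be the component that contains the interiors of the rows and columns of $M_F$ that avoid $X$. A terminal adjacent to $C$ is a *contact*. Every contact outside $X$ can reach a peg: it follows $C$ to a concentric cycle that avoids $X$, and then follows a column that avoids $X$.

The remaining terminals form maximal intervals along the boundary circles, called *gaps*. The edges incident with $C$ cut $F$ into regions. A region that contains a gap is a *pocket*. Since $C$ is connected, planarity gives three facts.

- A pocket has at most two contacts from each circle on its boundary. Three would form a $K_{3,3}$ with $C$, the pocket and the cap.
- At most one pocket meets both circles.
- Every neighbor of $C$ has $O(1)$ angles in pockets. Indeed, the angle between two consecutive edges from it to $C$ is enclosed by a cycle through $C$. That angle can lie in a pocket only if the cycle encloses a cap.

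Consider a pocket with $j$ vertices of $X$ on its boundary. The quadrilaterals of the edges inside it are separated from the others by $O(j+1)$ radial edges. The pocket misses two of the intervals $I_1,\dots,I_4$, because it cannot cross a row or a column that avoids $X$. By Claim 4.1, its at most two gaps have length $O((j+1)/\alpha)$.

Call a gap *spoiled* if its pocket has a vertex of $X$ inside it or on its boundary. There are $O(|X|)$ spoiled gaps, of total length $O(|X|/\alpha)$. Every other gap has length $O(1/\alpha)$, so it is shorter than a segment.

Suppose that a new segment is separated from the pegs. Then all its contacts lie in $X$, so it is covered by $X$ and the spoiled gaps. There are at most $O(|X|)/B\le|X|/2$ such segments.

Next let $u\in U_\beta$ lie in an unspoiled gap. Suppose that this gap and its two adjacent contacts are interior to $\beta$, and that its pocket meets only one circle. Since $G_F$ is connected, $u$ reaches one of these contacts inside the pocket, using only terminals of $\beta$. Hence $u$ reaches a peg.

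It follows that the separated vertices of the sets $U_\beta$ number $O(|X|+1)$ in total, plus $O(1)$ near the ends of each branch. Each $U_\beta$ is large, so the completely separated sets $U_\beta$ have total size $O(|X|)$. Their total supply is at most $|X|/2$. ∎

For every new branch $\beta$, let $U_\beta$ be the set of starting vertices of the paths on $\beta$. When all cells have been processed, concatenate every two paths that have a common starting vertex, and discard the other paths. The resulting paths are disjoint and lie in $G_0$. A useful branch of length $\ell$ between $F$ and $F'$ contributes $\Omega(\alpha\ell)$ paths between the pegs of $F$ and the pegs of $F'$.

### Step 4: Defining the Graph $K$

View the discs $\Delta_F$ as vertices and these paths as edges. We get a loopless embedded graph with $O(N)$ vertices and genus at most $\Gamma$. By Euler's formula, its edges form $O(N)$ bundles of parallel edges, each consecutive among the used pegs at both ends.

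Let $w$ be the largest power of $2$ with $w\le\alpha\rho$. Split every bundle into groups of $w$ consecutive paths, and discard the remainders. Only $O(Nw)$ paths are discarded.

Suppose that $x$ groups end at $\Delta_F$. Let $W_F$ be the grid with $x$ columns and $2x$ rows, in which a horizontal edge $(i,j)(i,j+1)$ is kept only when $i+j$ is even. Its $x$ top vertices are its *ports*, and they are $\Omega(1)$-well-linked in $W_F$. Since $xw\le q/2$, the mesh in $\Delta_F$ contains $W_F^{(w)}$ as a minor rooted at the used pegs.

Let $K$ consist of the graphs $W_F$, together with one edge between the corresponding ports for every group. Then $K$ is subcubic, it has $N^{O(1)}$ vertices and genus at most $\Gamma$, and $K^{(w)}$ is a minor of $G$.

### Step 5: Bounding the Treewidth of $K$

Let $k=\mathrm{tw}(K)$. We build a tree-decomposition of $G$.

The edges of $Y$ at the vertices $h_i$ cut the vortices into $O(N)$ intervals. Let $Z$ consist of the vortex bags at the ends of these intervals, the vertices of $G$ that are junctions, and the vertices on branches of length less than $\rho$. Then $|Z|=O(Na+N\rho)$. Every remaining piece of a vortex attaches to a single cell.

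We claim that a cell $F$, together with its vortex pieces, has treewidth $O(\mathrm{gm}(G)+a)$. Replace every copy of a vertex $h_i$ in $G_F$ by a long grid with $a$ rows, drawn between the neighbors of that copy and the cap. Represent each vortex vertex by a horizontal path, and each vortex edge and attachment by its own vertical path. Every vertex of the resulting plane graph is used at most twice, so it is enough to bound the treewidth of this plane graph.

All new vertices and all terminals lie within $O(a)$ layers of the two caps. A grid minor of side $m$ in the plane graph therefore has a sub-grid of side $\Omega(m)-O(a)$ that avoids them. That sub-grid is a minor of $G$, and the claim follows.

Since $K$ is subcubic, there is a subcubic tree whose leaves are the vertices of $K$ and whose edges display cuts of size $O(k)$. Assign each cell $F$ to a centroid $v_F$ of the ports of $W_F$ in this tree, or to any node if it has no ports.

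For each group between $F$ and $F'$, walk in the tree from $v_F$ to the first port of the group, then to its other port, and then to $v_{F'}$. The walk from $v_F$ to a port crosses a tree edge only if that port is in the minority of the ports of $W_F$ for the displayed cut. By well-linkedness, the size of this minority is at most a constant times the number of cut edges inside $W_F$. So every tree node lies on $O(k)$ walks.

Put the vertices of each useful branch between $F$ and $F'$ into the bags on the tree path from $v_F$ to $v_{F'}$. Accounting for the discarded paths, every bag has size $O((k+N)w/\alpha)$. Attach to $v_F$ a decomposition of the cell $F$ with its vortex pieces, with all terminals of $F$ added to every bag. Finally, add $Z$ to all bags. We obtain
$$b\le O(kw/\alpha)+O(N\rho+Na)+O(\mathrm{gm}(G))+b/100 .$$
For large $c_1$ and $c_2$, either $\mathrm{gm}(G)=\Omega(b)$ or $kw=\Omega(\alpha b)$. By Observation 2.3(2), we may replace $K$ by a connected orientable subgraph. This proves Theorem 3.1. ∎

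## 5 Drawing a Flat Graph of Large Treewidth

This section proves Theorem 3.2. We assemble the flat graph from pieces of the following kind.

**Definition.** An *$s$-tile* is a connected flat graph with $4s$ terminals of degree one, all on the same boundary component of its surface. In their cyclic order, the terminals form four groups of size $s$, and each pair of opposite groups is joined by $s$ disjoint paths.

A set $R$ of degree-one vertices is *$\lambda$-routable* if every matching on $R$ has a drawing of load $\lambda$ in which the vertices of $R$ stay in place.

**Theorem 5.1.** *There is $\Lambda=\mathrm{polylog}\,\nu$ such that the following holds. Let $J$ be a subcubic embedded graph with at most $\nu$ vertices, and let $T$ be a $1$-well-linked set of $\kappa\ge4$ vertices of degree one. Then there is an integer $s\ge1$ such that, for $q=\lfloor\kappa/(s\Lambda)\rfloor$:*

1. *$J$ contains $\max\{1,q\}$ disjoint $s$-tiles with terminals in $T$;*
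2. *$T$ contains a $\Lambda$-routable set of size $q$.*

**Proof of Theorem 3.2.** We may assume that $k$ is large. Apply Theorem 5.1 to both graphs $J_1,J_2$ of Lemma 2.2. By symmetry, assume that $J_1$ gives the larger value $s$. We take the tiles from $J_1$ and the routable set $R$ from $J_2$. Let $m=\lfloor\sqrt{\kappa/(4s^2\Lambda)}\rfloor$. If $m=0$, then a single tile has the required treewidth.

Otherwise take $m^2$ tiles. They have $4sm^2\le|R|$ terminals, which we join to distinct vertices of $R$ by the paths of Lemma 2.2. Arrange the tiles abstractly in an $m\times m$ array in the plane, each with the orientation that it inherits from $S(K)$. Match the facing groups of terminals of adjacent tiles without crossings. Draw the corresponding matching on $R$ in $J_2$.

Since $S(K)$ is orientable, no connection is twisted. The drawn graph therefore has the same embedding as the planar array, and so it is flat. It has $sm$ disjoint paths across the array in each of the two directions. Hence it contains a mesh of side $sm=\Omega(\sqrt{\kappa/\Lambda})$. ∎

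### 5.1 Small Genus and Large Genus

The next two lemmas show that a well-linked cluster of small genus contains a tile, and that any cluster of large genus can route. The first is related to the rooted grid theorem of [MSW17]. It keeps only some of the roots, but its bound is linear.

**Lemma 5.2.** *Let $U$ be an $\alpha$-well-linked set of degree-one vertices in a subcubic embedded graph of genus less than $\tau$, where $\alpha<1$. If $\alpha|U|/\tau^2$ exceeds a large constant, then the graph contains an $\Omega(\alpha|U|/\tau^2)$-tile with terminals in $U$.*

**Proof.** Pass to an edge-minimal subgraph in which $U$ is $\alpha$-well-linked. It contains a wall of side $\Omega(\alpha|U|/\tau)$. Among $\tau$ disjoint sub-walls one is flat, and its embedding is the standard planar one. View it as a mesh of side $h=\Omega(\alpha|U|/\tau^2)$, and call its rows and columns *lines*.

The diagonal of the mesh is $\Omega(1)$-well-linked. By Lemma 2.1, there are $x=\Omega(h)$ disjoint paths from $U$ that end in distinct rows. We may assume that $x\le h/10$.

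We now shorten these paths. Advance along each path until it reaches a vertex on an unclaimed line, and let it claim that line. A path that reaches its last vertex claims the row of that vertex for good. If another path held this row, that path resumes its advance. The process ends with $x$ prefixes that end on distinct claimed lines. Apart from their last vertices, the prefixes meet only claimed lines. So they touch at most $2x$ lines.

By symmetry, at least $x/8$ prefixes claim rows in the top half of the mesh and end in its right half. Assign to these rows distinct untouched columns among the first $3x$ columns, so that lower rows receive columns further to the right. For each such row, let its *tail* be the part from its assigned column to its right end.

The prefixes are disjoint, and so are the tails. Sending half a unit of flow along each prefix and then along its tail, we see that their union contains $x/16$ disjoint paths from $U$ to left ends of tails.

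Extend each of these paths down its assigned column. The extensions meet no prefix and no other tail. They cross at least $h/2-2x\ge x$ untouched rows in the bottom half. Together with these rows, the extended paths contain the desired tile. ∎

**Lemma 5.3.** *Let $C$ be a connected embedded graph of genus at least $2q$. Any $q$ pairs of distinct points on the boundary of $S(C)$, lying on vertex discs, can be joined by disjoint arcs with load $O(q^4)$.*

**Proof.** By Observation 2.3(1), we may assume that $C$ is a spanning tree together with at most $2q+1$ further edges. In a connected surface of Euler genus at least $2$, any two boundary points are joined by a non-separating arc. Cutting along this arc lowers the genus by at most $2$. So the $q$ disjoint arcs exist.

By Theorem 2.4, we may assume that they traverse the non-tree bands $O(q^4)$ times. They then consist of $O(q^4)$ pieces in the disc formed by the tree. After an isotopy, each piece traverses each band of the tree at most once. ∎

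### 5.2 Proof of Theorem 5.1

We may assume that $J$ is connected and is edge-minimal subject to $T$ being $1/2$-well-linked. All clusters below avoid $T$.

Let $\alpha=\Omega(1/\log\nu)$ be the bandwidth parameter from Section 2.1. For a large constant $c_3$, let $\tau=\lceil c_3\log\nu\rceil$ and $\theta=\kappa/(c_3\log^2\nu)$. Let $D_0=\mathrm{polylog}\,\nu$ be a sufficiently large power of $2$.

**Step 1: Choosing the Scale.** Call a cluster *plain* if it has the $\alpha$-bandwidth property and its genus is less than $\tau$. Choose disjoint plain clusters greedily, always taking one that maximizes $d(C)$. For a power of two $D$, *class $D$* consists of the chosen clusters with $D\le d(C)<2D$.

A class is *reachable* if there are at least $\theta$ edge-disjoint paths from $T$ to its clusters. Let $D\ge D_0$ be the largest value whose class is reachable. If there is none, let $D=D_0$.

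No higher class is reachable. So some set $Z\subseteq V(J)\setminus T$ with $d(Z)=O(\theta\log\nu)$ contains all clusters of all higher classes. By the greedy choice,
$$\text{every plain cluster }C\text{ disjoint from }Z\text{ has }d(C)<2D.\tag2$$

**Step 2: Finding the Tiles.** If no class from $D_0$ upward is reachable, let $s=1$. A spanning tree of $J$ contains $\Omega(\kappa)$ disjoint subtrees with four terminals each, and these are $1$-tiles.

Suppose now that class $D$ is reachable. Stop each of the $\theta$ paths at its first cluster of this class. Let $x_C\le2D$ be the number of paths that end at $C$. The paths may be spread thinly over many clusters, and we need to concentrate them.

Contract $T$ to one vertex, and contract each cluster of the class. By Lemma 2.1, every cluster is $\lambda$-edge-connected to $T$, where $\lambda=\Omega(\alpha D)$. Hence the cuts of size at most $j\lambda$ induce only $\nu^{O(j)}$ bipartitions of the contracted vertices. To see this, double all edges, split off the other vertices [Mad78], and apply the cut-counting bound of [KS96].

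Sample each cluster $C$ independently with probability $x_C/(2D)$, and let $\mu=\lfloor\lambda/(c_3\log\nu)\rfloor$. Consider a cut of size $y\ge\lambda$. The expected number of sampled clusters that it separates from $T$ is at most $y/(2D)$. By the Chernoff bound, this number exceeds $y/\mu$ with probability at most $2^{-y/\mu}$.

By the union bound over the bipartitions, there is a sample of $m=\Omega(\theta/D)$ clusters for which no cut has this property. If $\theta/D$ is bounded, we take a single cluster instead. In either case, $T$ can send $\mu$ units of flow to all sampled clusters simultaneously.

Stop each flow path at its first sampled cluster. Route the flow through the unsampled clusters using their bandwidth property. By the integrality of flow, $J$ contains $\Omega(\alpha\mu m)$ edge-disjoint paths from $T$ to the sampled clusters, internally disjoint from these clusters. Since $J$ is subcubic, the paths are disjoint outside the sampled clusters.

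Each cluster receives fewer than $2D$ paths. So $m/\mathrm{polylog}\,\nu$ clusters, and at least one, each receive $D/\mathrm{polylog}\,\nu$ paths. Apply Lemma 5.2 to each of them, together with its paths. We obtain $\kappa/(D\,\mathrm{polylog}\,\nu)$ disjoint $s$-tiles, and at least one, where $s=D/\mathrm{polylog}\,\nu\ge1$. This proves (1).

For (2) it suffices to find a routable set of size $\lfloor\kappa/(D\,\mathrm{polylog}\,\nu)\rfloor$. Let $D'=D\cdot\mathrm{polylog}\,\nu$ be sufficiently large. We may assume that $D'\le\kappa/2$, since otherwise the empty set will do.

**Step 3: Building the Routers.** A *router* is a cluster $C$ disjoint from $Z$, of genus at least $\tau$, with $d(C)\le D'$. Take a maximal family of disjoint routers.

Partition the vertices outside $T$, $Z$ and the routers into clusters with $d(C)<2D$, called *atoms*, so that $\sum d(C)$ is as small as possible. For a set $A$ of atoms, let $\mathrm{vol}(A)=\sum_{C\in A}d(C)$. Let $\mathrm{ex}(A)$ be the number of edges that leave the union of $A$ and do not end in $T$.

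**Claim 5.4.** *Every set $A$ of atoms has $\mathrm{vol}(A)\le100\,\mathrm{ex}(A)$.*

**Proof.** Suppose not. Contract the atoms, and repeatedly split $A$ along cuts with fewer than $\phi$ times the smaller volume many edges, for a suitable $\phi=\Omega(1/\log\nu)$. This raises the total value of $\mathrm{ex}$ by at most $\mathrm{vol}(A)/100$. So some final part $A'$ has $\mathrm{vol}(A')>50\,\mathrm{ex}(A')$.

*Case 1: $\mathrm{vol}(A')\le D'$.* At most $\kappa/2$ terminals are adjacent to the union $U$ of $A'$. By well-linkedness, their number is at most $2\,\mathrm{ex}(A')$, so $d(U)\le3\,\mathrm{ex}(A')$. Partition $U$ into clusters with the $\alpha$-bandwidth property and with
$$\sum d(C)\le6\,\mathrm{ex}(A')<\mathrm{vol}(A')\le D'.$$
By the maximality of the family of routers, all these clusters have genus less than $\tau$. By (2), they all have $d(C)<2D$. Using them in place of $A'$ contradicts the choice of the atoms.

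*Case 2: $\mathrm{vol}(A')>D'$.* Choose atoms of $A'$ at random, with probability proportional to $d$. By the Leighton–Rao theorem [LR99], two independent random atoms can be joined by a random path in $A'$ that visits each atom $C$ with probability at most $\eta\,d(C)/\mathrm{vol}(A')$, where $\eta=O(\log^2\nu)$. The expected length of this path is at most $\eta$. Two independent such paths meet with probability at most $2\eta^2D/D'$.

Let $h=O(\tau)$ be such that $K_h$ has Euler genus at least $\tau$. Choose independent random atoms $u_i$ and $u_{ij}=u_{ji}$, for distinct $i,j\le h$. Join $u_i$ to $u_{ij}$ by a random path $P_{ij}$. If $D'/D$ is large enough, then with positive probability the paths have total length $O(h^2\eta)$, and any two of them that do not share one of the sampled ends are disjoint.

For $i<j$, stop $P_{ij}$ just before it meets $P_{ji}$. The sets $\bigcup_jP_{ij}$ then form a $K_h$ minor. Their union is a cluster of genus at least $\tau$, with $O(h^2\eta D)\le D'$ outgoing edges. This is a new router, a contradiction. ∎

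By Claim 5.4 and the max-flow min-cut theorem, all atoms $C$ can simultaneously send $d(C)$ units of flow to the routers and to $Z$, with edge congestion $100$. Divide the edges that enter each router, and those that enter $Z$, into as few sets of at most $D$ edges as possible. Regard each set as a sink. The flow through any atom or sink is then $O(D)$.

The confluent flow theorem [CKL+07] says that such a flow can be rerouted along disjoint trees, each containing one sink, with the maximum flow through a node increased by a factor $O(\log\nu)$.

Add to each router the atoms in the trees of its sinks, and call the result a *region*. Every region is connected, has genus at least $\tau$, and has $O(D'\log\nu)$ outgoing edges. Add the remaining atoms to $Z$. The resulting set $Z'$ satisfies
$$d(Z')=O\big((d(Z)+D)\log\nu\big)\le\kappa/100.$$
The regions partition $V(J)\setminus(T\cup Z')$.

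**Step 4: Routing.** In $J-Z'$, take an inclusion-maximal vertex set $A$ that has at most $2\kappa/3$ terminals and at most $|A\cap T|/10$ outgoing edges. Since $T$ is $1/2$-well-linked in $J$, the set $A$ has at most $\kappa/10$ terminals. By maximality, $T'=T\setminus A$ is $1/10$-well-linked in $J-Z'-A$.

By [LR99], each $x\in T'$ can be joined to a uniformly random vertex of $T'$ by a random path in this graph, so that the total expected use of every edge is $O(\log\nu)$. Let $p_Q(x)$ be the probability that the path from $x$ visits region $Q$. Then
$$\sum_{x\in T'}p_Q(x)=O(D'\log^2\nu).$$
Let $R$ be a random subset of $T'$ of size $\lfloor\kappa/(D'\log^2\nu)\rfloor$. By the Chernoff bound, we can fix $R$ so that $\sum_{x\in R}p_Q(x)=O(\log\nu)$ for every region $Q$.

Now consider any matching on $R$. For each pair independently, choose a random vertex of $T'$, and join both members of the pair to it by random paths. By the Chernoff bound again, we can fix these walks so that at most $\tau/2$ of them visit any region. Shortcut each walk so that it enters each region at most once.

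Draw the walks as parallel strands in the bands that enter and leave the regions. Inside each region, connect the ends of the strands as required, using Lemma 5.3. This is a drawing of the matching with load $O(\tau^4)$, and Theorem 5.1 follows. ∎

## 6 General Planar Graphs

This section proves Theorem 1.3. The idea is to cut the planar graph along short closed curves, and to wrap each piece around its own handle.

**Lemma 6.1.** *There is a constant $c_4$ such that the following holds. Let $K$ be a connected orientable subcubic embedded graph with $\nu$ vertices and genus $\Gamma\ge2$. If $w\ge\nu^{c_4}\sqrt n$ and $w\Gamma\ge c_4\,n\log\Gamma$, then every $n$-vertex planar graph is a minor of $K^{(w)}$.*

**Proof.** Every $n$-vertex planar graph is a minor of a $2$-connected cubic plane graph $P$ with $O(n)$ vertices. By Lemma 2.6, it suffices to draw $P$ in $K$ with load at most $w/c_0$. Let $r$ be a small constant multiple of $w$. We may assume that $P$ has more than $r$ vertices, as otherwise it fits into one vertex disc.

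*Step 1: Cutting the sphere into annuli.* By [ST94] and the planar separator theorem, there is a cubic tree whose leaves are the vertices of $P$ and whose edges display cuts of size $O(\sqrt n)$ with both sides connected. These cuts are realized by disjoint simple closed curves.

Choose $m=O(n/r)$ edges of the tree whose removal leaves parts with at most $r$ leaves each. By also choosing all edges at the branching nodes of the subtree that they span, we may assume that each part is incident with at most two chosen edges or is a single inner node. The $m$ corresponding curves cut the sphere into discs and annuli, each with at most $r$ vertices of $P$, and pairs of pants with no vertices of $P$.

Puncture each of these pieces at a point outside $P$. In each annulus or pair of pants, draw loops based at the puncture around all but one of its boundary curves. Each loop can be chosen to cross $P$ only $O(\sqrt n)$ times. In an annulus, put the puncture next to the encircled curve. A pair of pants contains only $O(\sqrt n)$ arcs of $P$ in total.

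The loops cut the punctured sphere into $m$ annuli, one around each curve. Each contains at most $2r$ vertices. They are glued along the loops in the pattern of a tree, and each of their boundary circles carries at most two loops.

*Step 2: Finding the same surface in $S(K)$.* By Observation 2.3(1), we may assume that $K$ has cycle rank $\Gamma$ and that $S(K)$ has one boundary component. Since $K$ is subcubic, at least $\Gamma/2$ vertices are needed to meet all its cycles. So $K$ has $\Omega(\Gamma/\log\Gamma)\ge m$ disjoint cycles [EP65].

Remove thin annular neighborhoods of $m$ of these cycles from $S(K)$. The remaining surface is connected, because each of its components meets the original boundary. Cutting along an arc between two different boundary components keeps a surface connected. We can therefore join the sides of the $m$ annuli by disjoint arcs in the tree pattern of Step 1.

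Apply Theorem 2.4 to these arcs and to the cross-sections of the bands. We may then assume that the arcs traverse the bands $\nu^{O(1)}$ times. Widen the arcs into thin strips. Each boundary circle carries at most two strips, so their cyclic order is no obstacle. Hence the union of the annuli and the strips is homeomorphic to the punctured sphere, with annuli mapped to annuli and loops mapped to cross-sections of strips.

*Step 3: Drawing $P$.* Transfer $P$ along this homeomorphism. Each strip carries $O(\sqrt n)$ strands. In each annulus, choose a cross-section that meets each edge piece at most once. After an isotopy and twists of the annulus, we may move all its vertices into one vertex disc, so that $O(r+\sqrt n)$ strands traverse each band of its cycle. The total load is $O(r)+\nu^{O(1)}\sqrt n\le w/c_0$. ∎

**Proof of Theorem 1.3.** Let $L=2^{\lceil\sqrt{\log t\log\log t}\,\rceil+3}$. As in Section 3, we lose a factor $\mathrm{polylog}\,t$ and either find a grid or pass to a minor of genus at most $t^2$. A grid of side $2n$ contains every $n$-vertex planar graph as a minor [RST94].

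We now iterate. Suppose that the current minor has genus $\Gamma$ and treewidth $b$, and let $N=\Gamma+3$. Apply Theorem 3.1. If it returns a grid, we stop. Otherwise it returns $K^{(w)}$, and there are three cases.

- If $\mathrm{eg}(K)=0$, then $K^{(w)}$ is planar and has a grid minor of side $b/\mathrm{polylog}\,t$. We stop.
- If $\mathrm{eg}(K)\ge N/L$, then $w\cdot\mathrm{eg}(K)\ge b/(L\,\mathrm{polylog}\,t)$. We stop and apply Lemma 6.1.
- Otherwise we continue with $K^{(w)}$. Its genus is less than $N/L$, and its treewidth is at least $b/\mathrm{polylog}\,t$.

There are $O(1+\log t/\log L)$ iterations. Together with the factor $L$, the total loss is $2^{O(\sqrt{\log t\log\log t})}$. For a large constant $c$, the current treewidth therefore always exceeds both $nL\,\mathrm{polylog}\,t$ and a sufficiently large power of $t$. So the hypotheses of Theorem 3.1 and Lemma 6.1 hold whenever we apply them, and any grid at which we stop has side at least $2n$. ∎
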